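\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\sM{{\mathcal M}}
\def\sF{{\mathcal F}}
\def\eps{\varepsilon}

\begin{document}

\title[The ratio test for limsup laws]{Limsup laws for Markov processes: the ratio test without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ describe the exit times of a Markov process from balls and $\psi$ the tails of its jumping kernel. Cho, Kim and Lee showed that the ratio of $\psi$ to $\phi$ decides whether $\limsup d(x,X_t)/\Psi(t)$ is positive and finite for some non-decreasing $\Psi$. They assume a heat kernel lower bound, volume regularity, a chain condition and scaling conditions. We prove the ratio test from bounds on exit times and jump tails alone. At zero it holds at each starting point, with $\Psi$ depending on the point. At infinity a single $\Psi$ serves all starting points, provided a zero-one law holds. Counterexamples show that neither qualification can be removed. The results apply to L\'evy processes on locally compact groups and to equations with measurable coefficients driven by symmetric L\'evy noise.
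\end{abstract}

\maketitle

\section{Introduction and general results}

The largest fluctuations of a Brownian motion $W$ have an exact size: almost surely,
\[
\limsup \frac{|W_t|}{(2t\log|\log t|)^{1/2}}=1
\]
both as $t\to0$ and as $t\to\infty$. A symmetric stable process $Y$ of index less than two has no such law of the iterated logarithm (LIL). For every positive non-decreasing $\Psi$, the upper limit of $|Y_t|/\Psi(t)$ is $0$ or $\infty$. The contrast leads to a classical question.

\medskip
\noindent$\mathbf{(Q)}$ Which processes have a \emph{norming function}, that is, a positive non-decreasing $\Psi$ for which the upper limit of the displacement divided by $\Psi(t)$ is a positive finite constant?
\medskip

For real random walks centred at their medians, Rogozin \cite{Ro}, Heyde \cite{He} and Kesten \cite{Ke} showed that the criterion is partial attraction to the normal law. Real L\'evy processes were studied by Fristedt \cite{Fr} and by Wee and Kim \cite{WK}. Upper functions are treated in \cite{KS,Ku} for L\'evy-type processes, in \cite{KKW,SW} for symmetric jump processes, and in \cite{AB,BTZ} for random walks on particular classes of groups.

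The most general answer to $\mathbf{(Q)}$ for Markov processes that we know of is due to Cho, Kim and Lee \cite[Theorems 1.9 and 1.10]{CKL}. Suppose that the mean exit time from a ball of radius $r$ is of order $\phi(r)$, and that jumps longer than $r$ occur at a rate of order $1/\psi(r)$. Under scaling conditions on $\phi$ and $\psi$, they prove that there is no norming function if $\psi/\phi$ is bounded. If $\psi/\phi$ is unbounded, they construct one under three further hypotheses: volume doubling and reverse doubling (VRD), a chain condition (Ch), and a near diagonal lower bound for Dirichlet heat kernels (NDL). We determine what holds without these hypotheses.

\medskip
\noindent$\mathbf{(A)}$ At zero, bounds on exit times and jump tails suffice for the ratio test at each starting point. A norming function common to all points may fail to exist, even when only Ch is dropped. At infinity, the same bounds and a zero-one law give a common norming function. Without the zero-one law there may be none.
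\medskip

We now fix the setting. Let $(M,d)$ be a separable metric space with open balls $B(x,r)$. No reference measure is needed. Let $X=(\Omega,\sF_t,X_t,\theta_t;\P^x)$ be a strong Markov process on $M$ with c\`adl\`ag paths, a Borel transition function and $\P^x(X_0=x)=1$. The filtration is the usual augmentation of the natural one, so Blumenthal's zero-one law holds. Killing can be modelled by an isolated absorbing point of $M$. We assume that $X$ has a jumping kernel $J$, possibly zero, in the sense of the L\'evy system formula
\begin{equation}\label{e:LS}
\E^x\sum_{0<s\le T}F(s,X_{s-},X_s)=\E^x\int_0^T\!\!\int_M F(s,X_s,z)\,J(X_s,dz)\,ds .
\end{equation}
Here $T$ is any stopping time and $F\ge0$ is any Borel function with $F(s,y,y)=0$.

The symbol $\star$ stands for $0$ or $\infty$, and ``near $\star$'' means sufficiently small or sufficiently large, respectively. Let $\sM_+$ be the set of positive non-decreasing functions defined near $\star$. For a reference point $x$, put
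\begin{gather*}
\tau_r:=\inf\{t\ge0:d(X_0,X_t)\ge r\},\qquad N(y,r):=J(y,M\setminus B(y,r)),\\
X^*_t:=\sup_{s\le t}d(x,X_s),\qquad \Lambda_\star(x,\Psi):=\limsup_{t\to\star}\frac{d(x,X_t)}{\Psi(t)}.
\end{gather*}
Since $\Psi$ is monotone,
\begin{equation}\label{e:sup}
\Lambda_\star(x,\Psi)=\limsup_{t\to\star}\frac{X^*_t}{\Psi(t)}\qquad\text{if $\star=0$, or if $\star=\infty$ and $\Psi$ is unbounded.}
\end{equation}

\emph{Throughout, $\phi,\psi:(0,\infty)\to(0,\infty]$ are non-decreasing, $\phi\le\psi$, $\phi$ is finite near $\star$, and $\phi(r)\to\star$ as $r\to\star$.} The choice $\psi\equiv\infty$ covers diffusions.

\begin{defn}\label{d:cond}
Let $x\in M$. Each condition below asks for a constant $A\ge1$ with the following property. For every $L\in\N$, the stated bounds hold for all $r$ in a neighbourhood of $\star$, which may depend on $L$, and all $y\in B(x,Lr)$.

(i) The quantile condition $\mathrm Q_\star(\phi,x)$:
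\begin{align}
\P^y\big(\tau_r>A^{-1}\phi(r/A)\big)&\ge 1/A,\label{e:Q1}\\
\P^x\big(\tau_{r/A}\le A\phi(r)\big)&\ge 1/A.\label{e:Q2}
\end{align}

(ii) The tail condition $\mathrm{TJ}_\star(\psi,x)$: for a constant $C_L$ depending on $L$,
\begin{equation}\label{e:TJ}
\frac1{C_L\,\psi(Ar)}\le N(y,r)\le\frac{C_L}{\psi(r/A)}.
\end{equation}
The upper bound alone is denoted by $\mathrm{TJ}_\star(\psi,\le,x)$.

(iii) The ballistic condition $\mathrm B_\star(\phi,x)$:
\begin{equation}\label{e:B}
\P^y\big(\tau_{Lr/A}\le AL\phi(r)\big)\ge e^{-AL}.
\end{equation}

A condition holds \emph{uniformly on} $U\subset M$ if it holds at every $x\in U$ with the same $A$, and $U$ is an increasing union of sets $U_n$ on each of which $C_L$ and the neighbourhoods of $\star$ can be chosen independently of $x$.
\end{defn}

The conditions persist when $A$ is increased, so we use one $A$ for all of them. Pointwise hypotheses of a similar kind are used for liminf laws in \cite{CKL2}.

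\begin{defn}
For non-decreasing $g,g':[0,\infty)\to[0,\infty)$, write $g\sim g'$ if, for some $C$,
\[
g(t)\le g'(t+C)+C\quad\text{and}\quad g'(t)\le g(t+C)+C\qquad\text{for all }t\ge0.
\]
A measurable $[0,\infty]$-valued functional $\Xi$ of such functions is \emph{invariant} if $\Xi(g)=\Xi(g')$ whenever $g\sim g'$. Condition $\mathrm{ZO}$ holds if for each invariant $\Xi$ there is a constant $c$ such that $\Xi(X^*)=c$, $\P^y$-a.s., for all $y\in M$.
\end{defn}

\begin{remark}\label{r:basic}
(i) Suppose that $\phi(2r)\le D\phi(r)$ near $\star$. Suppose also that $c^{-1}\phi(r)\le\E^y\tau_r\le c\phi(r)$ in the range of Definition \ref{d:cond}, with $c$ independent of $L$. Then $\mathrm Q_\star(\phi,x)$ holds. Indeed, \eqref{e:Q2} is Markov's inequality. For \eqref{e:Q1}, take $t=\phi(r)/(2c)$ in
\[
c^{-1}\phi(r)\le \E^y\tau_r\le t+\P^y(\tau_r>t)\sup_{z\in B(y,r)}\E^z\tau_{2r}\le t+cD\phi(r)\,\P^y(\tau_r>t).
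\]

(ii) Since $X^*\circ\theta_t\sim X^*$, the events $\{\Xi(X^*)>c\}$ are shift-invariant. So ZO follows from a zero-one law for shift-invariant events that is common to all starting points. By martingale convergence, such a law holds if every bounded Borel function fixed by the semigroup of $X$ is constant.
\end{remark}

Here are the main results.

\begin{thm}\label{t:zero}
Let $x\in M$ and assume $\mathrm Q_0(\phi,x)$ and $\mathrm{TJ}_0(\psi,x)$.

\noindent{\rm(i)} If $\limsup_{r\to0}\psi(2r)/\phi(r)<\infty$, then for every $\Psi\in\sM_+$, $\P^x$-a.s.,
\[
\Lambda_0(x,\Psi)=0\ \text{ or }\ \infty\quad\text{according as}\quad\int_0\frac{dt}{\phi(\Psi(t))}\ \text{ is finite or infinite.}
\]

\noindent{\rm(ii)} If $\limsup_{r\to0}\psi(2r)/\phi(r)=\infty$, then there is $\Psi\in\sM_+$ such that
\[
\limsup_{t\to0}\frac{\sup_{s\le t}d(x,X_s)}{\Psi(t)}=\limsup_{t\to0}\frac{d(x,X_t)}{\Psi(t)}=1,\qquad\P^x\text{-a.s.}
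\]
\end{thm}

\begin{thm}\label{t:inf}
Let $x\in M$ and assume $\mathrm Q_\infty(\phi,x)$ and $\mathrm{TJ}_\infty(\psi,x)$.

\noindent{\rm(i)} If $\limsup_{r\to\infty}\psi(2r)/\phi(r)<\infty$, then for every $\Psi\in\sM_+$ and $y\in M$, $\P^y$-a.s.,
\[
\Lambda_\infty(x,\Psi)=0\ \text{ or }\ \infty\quad\text{according as}\quad\int^\infty\frac{dt}{\phi(\Psi(t))}\ \text{ is finite or infinite.}
\]

\noindent{\rm(ii)} If $\limsup_{r\to\infty}\psi(2r)/\phi(r)=\infty$ and $\mathrm{ZO}$ holds, then there is $\Psi\in\sM_+$ such that for all $y\in M$,
\[
\limsup_{t\to\infty}\frac{\sup_{s\le t}d(x,X_s)}{\Psi(t)}=\limsup_{t\to\infty}\frac{d(x,X_t)}{\Psi(t)}=1,\qquad\P^y\text{-a.s.}
\]
\end{thm}

In both theorems, part (ii) uses only the upper bound in \eqref{e:TJ}. The ballistic condition gives a common $\Psi$ at zero, and two-sided bounds at infinity without ZO.

\begin{thm}\label{t:common}
Assume that $\mathrm Q_\star(\phi,\cdot)$, $\mathrm{TJ}_\star(\psi,\le,\cdot)$ and $\mathrm B_\star(\phi,\cdot)$ hold uniformly on $U$, and that $\limsup_{r\to\star}\psi(2r)/\phi(r)=\infty$. Then there are $\Psi\in\sM_+$ and constants $0<a_1\le a_2<\infty$ such that
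\[
a_1\le\Lambda_\star(x,\Psi)\le a_2,\qquad\P^x\text{-a.s., for all }x\in U.
\]
The constants $a_1,a_2$ depend only on $A$.
\end{thm}

\begin{remark}
(i) If $\phi$ is doubling, then $\psi(2r)/\phi(r)$ is bounded exactly when $\psi(r)/\phi(r)$ is, so the test is that of \cite{CKL}. Appendix \ref{s:A} shows that the three theorems contain \cite[Theorems 1.9 and 1.10]{CKL}. It also shows that Ch and the scaling condition on $\psi$ can be deleted from \cite[Theorem 1.10(ii)]{CKL}.

(ii) There are two limitations. The function $\Psi$ in Theorems \ref{t:zero} and \ref{t:inf} is built from the law of $X$ and is not explicit. By Proposition \ref{p:counter}, no formula in $\phi$ and $\psi$ can work in this generality. Also, if one starts from mean exit times instead of quantiles, doubling of $\phi$ is still used, through Remark \ref{r:basic}(i).
\end{remark}

The construction in \cite{CKL} rests on matching upper and lower bounds for the probability of an early exit. Such a lower bound can fail under $\mathrm Q$ and $\mathrm{TJ}$. Instead, we take a subsequential limit law of the rescaled displacement, show that its tail is light, and read the levels of $\Psi$ from that tail. A zero-one law supplies the independence needed to reach these levels infinitely often.

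Section \ref{s:ex} gives applications and Section \ref{s:counter} gives the counterexamples. Section \ref{s:est} contains the exit time estimates and the construction of $\Psi$. The main theorems are proved in Section \ref{s:proof}.

\medskip
\noindent{\bf Notations}: We write $f\asymp g$ when $f/g$ lies between two positive constants. Constants $c,C,c_1,\dots$ may change from one proof to the next, and $1/\infty=0$.

\section{LILs for L\'evy processes on groups and L\'evy-driven equations}\label{s:ex}

\subsection{L\'evy processes on groups}
Let $M$ be a locally compact separable group with identity $o$ and a left-invariant metric $d$. Let $X$ have stationary independent increments $X_s^{-1}X_t$. Then $m(r):=\E^y\tau_r$ and $N(r):=N(y,r)$ do not depend on $y$. To exclude degenerate cases, assume that $m(0+)=0$ if $\star=0$, and that $m$ is finite if $\star=\infty$.

\begin{thm}
The process $X$ has a norming function at $\star$ if and only if $\liminf_{r\to\star}m(r)N(4r)=0$.
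\end{thm}

\begin{proof}
Put $\phi(r)=m(r/2)$ and $\psi=1/N$, so that \eqref{e:TJ} is trivial. The first jump of size at least $r$ occurs at an exponential time of rate $N(r)$, and not before $\tau_{r/2}$. Hence $\phi\le\psi$. Also $\phi(r)\to\infty$ as $r\to\infty$, because paths are locally bounded.

Markov's inequality gives \eqref{e:Q2}. If $\P^o(\tau_r>t)\le1/2$, then the Markov property gives $\P^o(\tau_{r/2}>nt)\le2^{-n}$, so $\phi(r)\le2t$. Thus $\P^o(\tau_r>\phi(r)/3)>1/2$, which implies \eqref{e:Q1}.

To check ZO, realise $X$ under $\P^y$ as $yY$ with $Y_0=o$. For each $s$ we have $X^*\sim g_s$, where $g_s(t)=\sup_{u\le t}d(o,Y_s^{-1}Y_{s+u})$. So for invariant $\Xi$, the variable $\Xi(X^*)$ does not depend on $y$, and it is constant by Kolmogorov's zero-one law. Now apply Theorems \ref{t:zero} and \ref{t:inf}.
\end{proof}

In particular, every irreducible continuous-time random walk with bounded steps on an infinite finitely generated group has a norming function at infinity. Explicit normings for special groups can be found in \cite{AB}.

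\subsection{Equations with measurable coefficients}
Let $Y$ be a symmetric L\'evy process in $\R^n$ with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Assume that $\Sigma\ne0$ or $\nu$ is infinite, and put
\[
h(r):=r^{-2}\operatorname{tr}\Sigma+\int\big(1\wedge r^{-2}|z|^2\big)\,\nu(dz).
\]
Let $\sigma$ be a Borel matrix function with $\sigma$ and $\sigma^{-1}$ bounded. Let $X$ be any strong Markov family of weak solutions of $dX_t=\sigma(X_{t-})\,dY_t$.

\begin{thm}
For each $x\in\R^n$, the process $X$ has a norming function at zero under $\P^x$ if and only if $\liminf_{r\to0}\nu(|z|\ge r)/h(r)=0$.
\end{thm}

\begin{proof}
Put $\phi=1/h$ and $\psi(r)=1/\nu(|z|\ge r)$. Then $\phi\le\psi$, $\phi(0+)=0$ and $\phi(2r)\le4\phi(r)$. The bounds on $\sigma$ give \eqref{e:TJ}.

Take a smooth non-decreasing $g$ with $g(s)=s$ for $s\le9$ and $g$ constant for $s\ge16$. Let $f(w)=r^2g(|w-y|^2/r^2)$. For $w\in B(y,r)$, the difference $f(w+z)+f(w-z)-2f(w)$ equals $2|z|^2$ if $|z|\le2r$, and lies in $[2r^2,Cr^2]$ otherwise. It\^o's formula and the symmetry of $\nu$ give
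\[
\E^yf(X_{t\wedge\tau_r})\asymp r^2h(r)\,\E^y[t\wedge\tau_r].
\]
Since $f\le Cr^2$ everywhere and $f\ge r^2$ outside $B(y,r)$, letting $t\to\infty$ yields $\E^y\tau_r\asymp\phi(r)$. Apply Remark \ref{r:basic}(i) and Theorem \ref{t:zero}.
\end{proof}

\section{Counterexamples}\label{s:counter}

One might hope that the full conclusions of \cite[Theorems 1.9 and 1.10]{CKL} follow from two-sided bounds on mean exit times and jump tails. This is false at both ends.

\begin{prop}\label{p:counter}
For each assertion below there is a process with the following properties: $\E^y\tau_r\asymp\phi(r)$ and $N(y,r)\asymp1/\psi(r)$ uniformly in $y$ for $r$ near $\star$, the functions $\phi$ and $\psi$ are doubling, and $\psi(r)/\phi(r)\to\infty$ as $r\to\star$.

\noindent{\rm(i)} $\star=0$, the state space is the Euclidean plane, and two starting points have no common norming function.

\noindent{\rm(ii)} $\star=0$, the process is symmetric and satisfies every hypothesis of \cite[Theorem 1.9(ii)]{CKL} except {\rm Ch}, and two starting points have no common norming function.

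\noindent{\rm(iii)} $\star=\infty$, and for some point $o$ we have $\P^o(0<\Lambda_\infty(o,\Psi)<\infty)<1$ for every $\Psi\in\sM_+$.
\end{prop}

\begin{proof}
In (i) and (ii) we take a diffusion and kill it at rate one. As in \cite{CKL}, killing counts as a jump and the bounds are not required at the cemetery. Thus $N\equiv1$ for small $r$, and we may take $\psi=1+\phi$. The killing affects neither the order of small mean exit times nor $\Lambda_0$, so we ignore it in the computations.

(i) We use the tangential diffusion on $\mathbb C$ studied in \cite{CR}. From $y\ne0$ it is
\[
X_t=y\,(1+t/|y|^2)^{1/2}\exp\big(iW_{\log(1+t/|y|^2)}\big),
\]
with $W$ a real Brownian motion. From $0$ it is $X_t=\sqrt t\,e^{i\Theta_{\log t}}$, with $\Theta$ a stationary Brownian motion on the circle. This is a Feller diffusion and a martingale, and $|X_t|^2=|X_0|^2+t$. Hence $|X_t-y|^2-t$ is a $\P^y$-martingale, and $\E^y\tau_r=r^2$ for all $y$ and $r$.

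If $\Lambda_0(0,\Psi)>0$ under $\P^0$, then $\Psi(t_n)\le C\sqrt{t_n}$ for some $t_n\to0$. Under $\P^y$ with $y\neq0$, the variable $|X_t-y|/\sqrt t$ converges in law to $|W_1|$ as $t\to0$. By Fatou's lemma, $\P^y(\Lambda_0(y,\Psi)\ge K)>0$ for every $K$. Blumenthal's law gives $\Lambda_0(y,\Psi)=\infty$, $\P^y$-a.s.

(ii) Let $\alpha=\log3/\log2$, $\beta=\log5/\log2$, $\beta'=\beta/(\beta-1)$ and $\phi(r)=r^\beta$. The space has two pieces. The first is the unbounded Sierpi\'nski gasket with its Euclidean metric, Hausdorff measure and Brownian motion. The second is $\R$ with the metric $|u-v|^{2/\beta}$, Lebesgue measure and standard Brownian motion. Truncate both metrics at $1$, and put points of different pieces at distance $1$.

On the gasket, Euclidean balls of radius $r$ have measure of order $r^\alpha$. By \cite{BP}, the heat kernel has upper and lower bounds of the form
\[
c\,t^{-\alpha/\beta}\exp\big(-C(|y-z|\,t^{-1/\beta})^{\beta'}\big).
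\]
These bounds imply NDL; see \cite[(A.1)]{CKL}. On the line, NDL with this $\phi$ follows from Brownian scaling. VRD holds on both pieces, and \cite[Proposition 4.3]{CKL} gives the mean exit time bounds.

Integrating the lower heat kernel bound over an annulus shows that, on the gasket,
\begin{equation}\label{e:gasket}
\P^y\big(|X_t-y|\ge Kt^{1/\beta}\big)\ge c\exp(-CK^{\beta'})\qquad\text{for all $y$ and all $t,K>0$}.
\end{equation}
Let $\Psi$ be a norming function at a point of the gasket, and put $K_n=2^{n/\beta}\Psi(2^{-n})$. There are $c_1$ and $n_0$ such that, with positive probability,
\[
|X_{2^{-n}}-X_{2^{-n-1}}|<c_1\Psi(2^{-n})\qquad\text{for all }n\ge n_0.
\]
By the Markov property and \eqref{e:gasket}, $\sum_n\exp(-c_2K_n^{\beta'})<\infty$ for some $c_2$. Hence $K_n\to\infty$. Since $\beta>\beta'$, we get $\sum_n\exp(-\eps K_n^\beta)<\infty$ for all $\eps>0$. For $x$ on the line, the Gaussian maximal inequality gives
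\[
\P^x\big(X^*_{2^{1-n}}>\eps\Psi(2^{-n})\big)\le2\exp(-\eps^\beta K_n^\beta/4).
\]
So $\Lambda_0(x,\Psi)=0$, $\P^x$-a.s., by the Borel--Cantelli lemma.

(iii) Let $\phi(r)=r^2$ and $\psi(r)=1+r^6$. Let $M_1,M_2$ be copies of $\R$ with metrics $d_1(u,v)=|u-v|$ and $d_2(u,v)=|u-v|^{1/2}$. Add a point $o$ with $d(o,u)=1+d_i(0,u)$ for $u\in M_i$. Put $d(u,v)=d(u,o)+d(o,v)$ for points on different lines.

Let $\xi_i$ be symmetric with $\P(d_i(0,\xi_i)\ge r)=1/\psi(r)$. On $M_i$ the process jumps at rate one by independent copies of $\xi_i$. On $M_2$ it also has unit drift. From $o$ it jumps at rate one to the point $\xi_i\in M_i$, where $i$ is uniform on $\{1,2\}$. Clearly $N(y,r)\asymp1/\psi(r)$.

By Pruitt's estimate \cite{Pr}, a real L\'evy process with drift $b$, no Gaussian part and symmetric L\'evy measure $\nu$ leaves $(-\rho,\rho)$ in mean time of order
\[
\Big(|b|/\rho+\int(1\wedge z^2/\rho^2)\,\nu(dz)\Big)^{-1}.
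\]
Hence $\E^y\tau_r\asymp r^2$ for large $r$ on both lines. Conditioning on the first jump gives the same at $o$.

If the process enters $M_2$, then $d(o,X_t)/\sqrt t\to1$ by the law of large numbers. So if $\Lambda_\infty(o,\Psi)>0$ a.s., then $\Psi(t_n)\le C\sqrt{t_n}$ for some $t_n\to\infty$. If the process enters $M_1$, condition on the time and place of entry. The central limit theorem and Kolmogorov's zero-one law give $\limsup_n|X_{t_n}|/\sqrt{t_n}=\infty$. Thus $\Lambda_\infty(o,\Psi)=\infty$ with probability at least $1/2$.
\end{proof}

\section{Exit time estimates and construction of norming functions}\label{s:est}

\subsection{Upper estimates for early exits}
Let $\Delta_r:=\inf\{s>0:d(X_{s-},X_s)\ge r\}$. By \eqref{e:LS},
\begin{equation}\label{e:jump}
\P^x(\Delta_r\le t\wedge\tau_R)\le t\sup_{y\in B(x,R)}N(y,r).
\end{equation}
The next lemma is a version of the usual step-counting argument; compare \cite{BB} and \cite[Lemma 4.8]{CKL}.

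\begin{lem}\label{l:steps}
Let $z\in M$, $k\in\N$ and $r,u,\delta>0$. If $\P^y(\tau_r>u)\ge\delta$ for all $y\in B(z,2kr)$, then for all $t>0$,
\[
\P^z(\tau_{2kr}\le t,\ \tau_{2kr}<\Delta_r)\le\exp(t/u-\delta k/2).
\]
\end{lem}

\begin{proof}
Put $\sigma_0=0$ and $\sigma_{j+1}=\sigma_j+\tau_r\circ\theta_{\sigma_j}$. If $\sigma_j<\Delta_r$, each of the first $j$ steps has length less than $2r$. Then $d(z,X_s)<(2j+1)r$ for $s\in[\sigma_j,\sigma_{j+1})$. On the event in the lemma we therefore have $\sigma_k\le\tau_{2kr}\le t$, and $X_{\sigma_j}\in B(z,2kr)$ for $j<k$.

For $y\in B(z,2kr)$ we have $\E^ye^{-\tau_r/u}\le1-\delta(1-e^{-1})\le e^{-\delta/2}$. The strong Markov property gives
\[
\E^z\big[e^{-\sigma_k/u};\ X_{\sigma_j}\in B(z,2kr)\text{ for all }j<k\big]\le e^{-\delta k/2}.
\]
The lemma follows from Markov's inequality.
\end{proof}

Assume \eqref{e:Q1} and $\mathrm{TJ}_\star(\psi,\le,x)$. Apply \eqref{e:jump} and Lemma \ref{l:steps} with steps of radius $2Ar$, $u=\phi(r)/A$ and $\delta=1/A$. For each $k\in\N$, all $r$ near $\star$ and all $t>0$, we obtain
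\begin{equation}\label{e:upper}
\P^x(X^*_t>4Akr)\le\frac{C_{2k}\,t}{\psi(2r)}+\exp\Big(\frac{At}{\phi(r)}-\frac k{2A}\Big).
\end{equation}

The next estimate is proved in \cite[Proposition 4.9]{CKL} under hypotheses on a larger region and, at infinity, for $t$ large in terms of the radius. We use a recursion in the manner of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{prop}\label{p:linear}
Assume \eqref{e:Q1}, $\mathrm{TJ}_\star(\psi,\le,x)$, and $\phi(2r)\le D\phi(r)$ near $\star$. Then there is $C$ such that
\[
\P^x(\tau_R\le t)\le Ct/\phi(R)
\]
for all $R$ near $\star$ and all $t>0$ (all $t\ge1$ if $\star=\infty$).
\end{prop}

\begin{proof}
Fix $k$ with $e^{1-k/(2A)}\le1/(2D^2)$. Fix $t$ and write $q(R)=\P^x(\tau_R\le t)$. For $R$ near $\star$, put $r=R/(8k)$ and $u=\phi(r/A)/A$.

On $\{\tau_R\le t,\ \tau_R<\Delta_r\}$ we have $\tau_{R/4}\le t$, and $z=X_{\tau_{R/4}}$ lies in $B(x,R/2)$. After time $\tau_{R/4}$ the process leaves $B(z,2kr)\subset B(x,R)$ within time $t$, before any jump of size at least $r$. By \eqref{e:jump}, the strong Markov property and Lemma \ref{l:steps},
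\[
q(R)\le\frac{C_{8k}\,t}{\psi(r/A)}+e^{t/u-k/(2A)}q(R/4).
\]
We use this when $t\le u$, and the trivial bound $q(R)\le t/u$ when $t>u$. Since $\psi(r/A)\ge\phi(r/A)\ge c\phi(R)$, both cases give
\[
q(R)\le\frac{c_1t}{\phi(R)}+\frac{q(R/4)}{2D^2},
\]
with $c_1$ independent of $t$ and $R$. Thus $w(R):=\phi(R)q(R)/t$ satisfies $w(R)\le c_1+w(R/4)/2$ in a neighbourhood of $\star$ that does not depend on $t$.

If $\star=0$, this holds on some $(0,R_0]$, where $w\le\phi(R_0)/t<\infty$. Taking suprema gives $w\le2c_1$. If $\star=\infty$, it holds on some $[R_0,\infty)$, and $w\le\phi(R_0)$ on $(0,R_0)$ when $t\ge1$. Induction gives $w\le\max\{2c_1,\phi(R_0)\}$.
\end{proof}

\subsection{Norming functions from a subsequential limit}
Let $s_i$ and $R_i$ be strictly monotone sequences tending to $\star$. The \emph{step function through} $(s_i,R_i)$ equals $R_i$ on $(s_{i+1},s_i]$ if $\star=0$, and on $(s_{i-1},s_i]$ if $\star=\infty$. This function $\Psi$ belongs to $\sM_+$, and by \eqref{e:sup},
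\begin{equation}\label{e:step}
\Lambda_\star(x,\Psi)=\limsup_{i\to\infty}X^*_{s_i}/R_i .
\end{equation}
Normings adapted to sparse scales go back at least to \cite{Ke} and are also used in \cite{CKL}. The next proposition produces one without any lower bound on large deviations.

\begin{prop}\label{p:select}
Let $x\in M$, and assume $\mathrm{ZO}$ if $\star=\infty$. Suppose that there are $t_n\to\star$ and $r_n\to\star$ such that

{\rm(a)} $\liminf_n\P^x(X^*_{t_n}\ge r_n)>0$;

{\rm(b)} $H(a):=\limsup_n\P^x(X^*_{2t_n}>ar_n)$ is $o(a^{-p})$ as $a\to\infty$, for every $p>0$.

\noindent Then there is a step function $\Psi$ with $\Lambda_\star(x,\Psi)=1$, $\P^x$-a.s. If $\star=\infty$, the equality holds $\P^y$-a.s.\ for every $y\in M$.
\end{prop}

\begin{proof}
Write $\P=\P^x$. We pass to subsequences freely, keeping the original $H$ as an upper bound.

\emph{Step 1: a limit law.} If $\star=0$, put $Z_n=X^*_{t_n}/r_n$.

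If $\star=\infty$, we first adjust the times. The functions $h_n(s)=\E[1-\exp(-X^*_{st_n}/r_n)]$ are non-decreasing on $[1,2]$. By Helly's theorem we may assume that they converge pointwise. Choose a continuity point $s\in(1,2)$ of the limit and rename $st_n$ as $t_n$. Put
\[
Z_n=X^*_{t_n}/r_n,\qquad Z_n^\pm=X^*_{t_n\pm\sqrt{t_n}}/r_n .
\]
By the choice of $s$, $\E[e^{-Z_n^-}-e^{-Z_n^+}]\to0$. By (b), $(Z_n^+)$ is tight. Since
\[
0\le Z_n^+-Z_n^-\le e^{Z_n^+}\big(e^{-Z_n^-}-e^{-Z_n^+}\big),
\]
the difference tends to zero in probability. Passing to a subsequence, we may assume that
\begin{equation}\label{e:close}
Z_n^+-Z_n^-\to0,\qquad\P\text{-a.s.}
\end{equation}

In both cases $(Z_n)$ is tight, so we may assume that it converges in law to some $Z$. By (a), (b) and the portmanteau theorem,
\begin{equation}\label{e:Z}
\P(Z\ge1)>0\qquad\text{and}\qquad\P(Z>a)\le H(a).
\end{equation}

\emph{Step 2: asymptotic independence.} We show that for every event $G$ and $a>0$,
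\begin{equation}\label{e:mix}
\liminf_n\P(G\cap\{Z_n>a\})\ge\P(G)\,\P(Z>a).
\end{equation}
This is a form of R\'enyi mixing \cite{Re}. Let $f\ge0$ be bounded, non-decreasing and Lipschitz. It suffices to prove that $f(Z_n)\to\E f(Z)$ weakly in $L^2(\P)$, since we can then let $f$ increase to $\mathbf 1_{(a,\infty)}$. Every weak subsequential limit $\xi$ of $f(Z_n)$ has mean $\E f(Z)$. By weak compactness, it is enough to show that every such $\xi$ is constant.

By Mazur's lemma there are finite convex combinations $\xi_m=\sum_{n\ge m}\lambda_{m,n}f(Z_n)$ with $\|\xi_m-\xi\|_2\le2^{-m}$. In particular $\xi_m\to\xi$ a.s. If $\star=0$, then $\limsup_m\xi_m$ is $\sF_{0+}$-measurable, hence constant. If $\star=\infty$, define
\[
\Xi(g):=\sup_{C\in\N}\ \limsup_{m\to\infty}\sum_{n\ge m}\lambda_{m,n}\,f\big(g(t_n+C)/r_n\big).
\]
This functional is invariant, because $f$ is non-decreasing and Lipschitz and $r_n\to\infty$. By \eqref{e:close}, $\Xi(X^*)=\xi$ a.s. So $\xi$ is constant by ZO.

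\emph{Step 3: the levels.} For each $j\ge1$ there is $a_j\ge1/2$ with
\begin{equation}\label{e:level}
p_j:=\P(Z>a_j)>0\qquad\text{and}\qquad\P(Z>2a_j)\le2^{-j}p_j .
\end{equation}
Otherwise, induction would give $\P(Z>2^{i-1})\ge2^{-ij}\,\P(Z>1/2)>0$ for all $i$. This contradicts \eqref{e:Z} and (b).

\emph{Step 4: the blocks.} For $j=1,2,\dots$ in turn, we choose a block of $N_j:=\lceil1/p_j\rceil$ indices $n(j,1)<\dots<n(j,N_j)$, larger than all earlier ones. Put
\[
G_{j,l}:=\bigcap_{i\le l}\{Z_{n(j,i)}\le a_j\},\qquad G_{j,0}:=\Omega .
\]
We require three things of $n=n(j,l)$:
\begin{enumerate}
\item $\P(Z_n\ge3a_j)\le2^{1-j}p_j$;
\item $\P(G_{j,l})\le(1-p_j/2)^l$;
\item $t_n$ and $a_jr_n$ are at most half (if $\star=0$) or at least twice (if $\star=\infty$) the corresponding numbers for the previously chosen index.
\end{enumerate}
Each requirement holds for all large $n$. For (1), use \eqref{e:level} and the portmanteau theorem. For (2), use \eqref{e:mix}, which gives
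\[
\limsup_n\P(G_{j,l-1}\cap\{Z_n\le a_j\})\le(1-p_j)\P(G_{j,l-1})<(1-p_j/2)^l .
\]
For (3), recall that $t_n$ and $r_n$ tend to $\star$.

List the chosen pairs $(t_n,a_jr_n)$ in order as $(s_i,R_i)$, and put $\ell=\limsup_iX^*_{s_i}/R_i$. The probabilities in (1) sum to at most $2^{2-j}$ over block $j$. So $\ell\le3$ a.s., by the Borel--Cantelli lemma. By (2), $\P(G_{j,N_j})\le e^{-1/2}$. By Fatou's lemma, infinitely many of the events $G_{j,N_j}$ fail with probability at least $1-e^{-1/2}$. Hence $\P(\ell\ge1)>0$.

\emph{Step 5: the constant.} If $\star=0$, Blumenthal's law shows that $\ell$ is a.s.\ a constant $c\in[1,3]$. If $\star=\infty$, put
\[
\Xi^+(g):=\sup_{C\in\N}\limsup_i\frac{g(s_i+C)}{R_i},\qquad\Xi^-(g):=\inf_{C\in\N}\limsup_i\frac{g(s_i-C)}{R_i}.
\]
Both are invariant since $R_i\to\infty$, and $\Xi^-(X^*)\le\ell\le\Xi^+(X^*)$ for every path. By \eqref{e:close} and $a_j\ge1/2$, the two bounds agree $\P^x$-a.s. By ZO they equal one constant $c\in[1,3]$ under every $\P^y$, and so does $\ell$.

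In both cases, \eqref{e:step} shows that the step function through $(s_i,cR_i)$ has the required property.
\end{proof}

\section{Proofs of Theorems \ref{t:zero}, \ref{t:inf} and \ref{t:common}}\label{s:proof}

\begin{proof}[Proof of Theorems \ref{t:zero}(i) and \ref{t:inf}(i)]
Near $\star$ we have $\phi(2r)\le\psi(2r)\le D\phi(r)$ for some $D$. Therefore, for each fixed $\lambda>0$,
\begin{equation}\label{e:comp}
\psi(\lambda r)\asymp\phi(\lambda r)\asymp\phi(r)\qquad\text{for $r$ near $\star$}.
\end{equation}

Suppose first that the integral is finite. If $\star=\infty$, this forces $\Psi(t)\to\infty$. If $\star=0$, we may assume $\Psi(0+)=0$, since otherwise the claim follows from right continuity. Fix $\eps>0$. For integers $n$ with $2^n$ near $\star$, Proposition \ref{p:linear} and \eqref{e:comp} give
\[
\P^x\big(X^*_{2^{n+1}}>\eps\Psi(2^n)\big)\le\frac{c\,2^n}{\phi(\Psi(2^n))}\le2c\int_{2^{n-1}}^{2^n}\frac{dt}{\phi(\Psi(t))}.
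\]
By the Borel--Cantelli lemma, $\Lambda_\star(x,\Psi)\le\eps$, $\P^x$-a.s. So $\Lambda_\star(x,\Psi)=0$. If $\star=\infty$, the bounds \eqref{e:Q1} and \eqref{e:TJ} also hold with any point $y$ in place of $x$, because $B(y,Lr)\subset B(x,2Lr)$ for large $r$. Hence $\Lambda_\infty(x,\Psi)=\Lambda_\infty(y,\Psi)=0$, $\P^y$-a.s.

Now suppose that the integral is infinite. Then
\begin{equation}\label{e:div}
\int\frac{ds}{\psi(\lambda\Psi(s))}\ \text{ diverges at $\star$, for every $\lambda>0$.}
\end{equation}
This follows from \eqref{e:comp} when $\Psi(s)\to\star$. The only other possibility is that $\star=\infty$ and $\Psi$ is bounded, and then \eqref{e:div} holds because $\psi$ is finite.

Fix $y\in M$ and a large $K$. Let $I$ be a neighbourhood of $\star$ such that \eqref{e:TJ} applies with $L=1$ and $r=2K\Psi(s)$ for all $s\in I$. Let
\[
G=\{d(x,X_s)<K\Psi(s)\text{ for all }s\in I\}.
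\]
For $[a,b]\subset I$, put $T=\inf\{s\ge a:d(x,X_s)\ge K\Psi(s)\}$. At most one $s\in(a,T\wedge b]$ satisfies $d(x,X_{s-})<K\Psi(s)\le d(x,X_s)$. For $a\le s<T$ we have $X_s\in B(x,K\Psi(s))\subset B(X_s,2K\Psi(s))$. So \eqref{e:LS} and \eqref{e:TJ} give
\[
1\ge\E^y\int_a^{T\wedge b}N\big(X_s,2K\Psi(s)\big)\,ds\ge\P^y(G)\int_a^b\frac{ds}{C_1\psi(2AK\Psi(s))}.
\]
Letting $[a,b]$ increase to $I$ and using \eqref{e:div}, we get $\P^y(G)=0$. Since $I$ may be taken arbitrarily small, $\Lambda_\star(x,\Psi)\ge K$ a.s. Finally let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:zero}(ii) and \ref{t:inf}(ii)]
Choose $\rho_n\to\star$ with $\psi(2\rho_n)/\phi(\rho_n)\to\infty$. Put $t_n=A\phi(\rho_n)$ and $r_n=\rho_n/A$. Both sequences tend to $\star$. By \eqref{e:Q2}, $\P^x(X^*_{t_n}\ge r_n)\ge1/A$ for large $n$. By \eqref{e:upper} with $r=\rho_n$, for every $k\in\N$,
\[
\limsup_n\P^x\big(X^*_{2t_n}>4A^2k\,r_n\big)\le\exp\big(2A^2-k/(2A)\big).
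\]
Thus Proposition \ref{p:select} applies. Together with \eqref{e:sup}, it gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:common}]
Here we follow the construction of \cite{CKL}, with \eqref{e:B} in place of their chaining argument. Put $m=\lceil4A(A^2+1)\rceil$. For $n$ so large that $k_n:=\lceil\log n\rceil\ge2A$, let $j_n:=\lfloor k_n/(2A)\rfloor\ge k_n/(4A)$. Let $c_n$ be the constant $C_{2mk_n}$ for the set $U_n$. Choose $r_n$ successively so that
\begin{enumerate}
\item for all $x\in U_n$ and $r=r_n$, \eqref{e:upper} holds with $k=mk_n$ and \eqref{e:B} holds with $L=j_n$;
\item $n^2c_nk_n\phi(r_n)\le\psi(2r_n)$;
\item $t_n:=2Ak_n\phi(r_n)$ and $R_n:=k_nr_n$ are at most half (if $\star=0$) or at least twice (if $\star=\infty$) their predecessors.
\end{enumerate}
This is possible because $\psi(2r)/\phi(r)$ is unbounded in every neighbourhood of $\star$. Let $\Psi$ be the step function through $(t_n,R_n)$.

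Fix $x\in U$, so that $x\in U_n$ for large $n$. By \eqref{e:upper},
\[
\P^x(X^*_{t_n}>4AmR_n)\le2An^{-2}+e^{-2k_n}\le(2A+1)n^{-2}.
\]
By the Borel--Cantelli lemma and \eqref{e:step}, $\Lambda_\star(x,\Psi)\le4Am$ a.s.

For the lower bound, let $E_n=\{X^*_{t_n}<j_nr_n/(2A)\}$. On $E_n$ we have $X_{t_n/2}\in B(x,j_nr_n)$ and $\tau_{j_nr_n/A}\circ\theta_{t_n/2}>t_n/2$. By \eqref{e:B},
\[
\P^y(\tau_{j_nr_n/A}>t_n/2)\le1-e^{-k_n/2}\qquad\text{for }y\in B(x,j_nr_n).
\]
The intervals $[t_n/2,t_n]$ have disjoint interiors. So for large $n_0$ the Markov property gives
\[
\P^x\Big(\bigcap_{n=n_0}^{n_1}E_n\Big)\le\prod_{n=n_0}^{n_1}\big(1-e^{-k_n/2}\big)\longrightarrow0\qquad\text{as }n_1\to\infty .
\]
Hence a.s.\ infinitely many $E_n$ fail, and $\Lambda_\star(x,\Psi)\ge1/(8A^2)$.
\end{proof}

\appendix
\section{Comparison with the assumptions of Cho, Kim and Lee}\label{s:A}

In \cite{CKL}, conditions at zero are imposed for $y$ in an open set $U$ and $r<R_0\wedge c\,d(y,M\setminus U)$. This covers the range of Definition \ref{d:cond} uniformly on $U$, with $U_n=\{x:d(x,M\setminus U)>1/n\}$. Conditions at infinity are imposed for $r>R_\infty(1+d(o,y))^\upsilon$, where $o$ is a base point and $\upsilon<1$. This inequality holds for all $y\in B(x,Lr)$ once $r$ is large.

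The processes in \cite{CKL} are standard and may be killed. Under their hypotheses at infinity they are conservative \cite[Corollary 4.10]{CKL}. At zero, our arguments use the path only until it leaves a small relatively compact ball. We replace $d$ by $d\wedge1$ and make the cemetery an isolated point. If the process dies inside the ball, its left limit at the lifetime exists. Indeed, under their hypotheses \eqref{e:Q1} holds throughout the ball for every small $r$, as shown below. So the times $\sigma_j$ of Lemma \ref{l:steps} cannot accumulate there.

\emph{Theorems 1.9(i) and 1.10(i) of \cite{CKL}.} These assume that $\phi$ is doubling, $\E^y\tau_r\asymp\phi(r)$ and $N(y,r)\asymp1/\psi(r)$. By Remark \ref{r:basic}(i), they follow from Theorems \ref{t:zero}(i) and \ref{t:inf}(i).

\emph{Theorem 1.10(ii) of \cite{CKL}.} By \cite[Proposition 4.3(ii)]{CKL}, VRD, NDL and upper scaling of $\phi$ give $\E^y\tau_r\asymp\phi(r)$, and hence $\mathrm Q_\infty(\phi,x)$. Add lower scaling of $\phi$ and the bound $N(y,r)\le C/\phi(r)$. Then \cite[Proposition 4.15]{CKL} states that a shift-invariant event has probability $0$ for all starting points or $1$ for all starting points. So ZO holds and Theorem \ref{t:inf}(ii) applies. Neither Ch nor scaling of $\psi$ is used.

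\emph{Theorem 1.9(ii) of \cite{CKL}.} Let $\mu$ be the reference measure. NDL says that, for some $\eta\in(0,1)$, the Dirichlet heat kernel of $B(z,r)$ at time $\phi(\eta r)$ is at least $c/\mu(B(z,r))$ on $B(z,\eta^2r)\times B(z,\eta^2r)$. With volume doubling, this gives
\begin{equation}\label{e:ndl}
\P^w\Big(X_s\in B(z,r)\text{ for all }s\le\phi(\eta r),\ \ X_{\phi(\eta r)}\in B(z,\eta^2r/2)\Big)\ge c_1
\end{equation}
for $w\in B(z,\eta^2r)$. Taking $w=z$ gives \eqref{e:Q1}.

By reverse doubling, there is a constant $c_2$ such that for small $r$ one can find $z$ with $2Lr\le d(y,z)<c_2Lr$. By Ch, there are points $y=z_0,z_1,\dots,z_{n_0L}=z$ with $d(z_{i-1},z_i)\le\eta^2r/2$, where the integer $n_0$ does not depend on $y$, $r$ or $L$. Applying \eqref{e:ndl} at $z_1,\dots,z_{n_0L}$ in turn gives
\[
\P^y\big(\tau_{Lr}\le n_0L\phi(r)\big)\ge c_1^{\,n_0L}.
\]
This implies \eqref{e:B}, and the case $L=1$ gives \eqref{e:Q2}. Theorem \ref{t:common} and Blumenthal's law now give \cite[Theorem 1.9(ii)]{CKL}.

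\end{document}
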